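\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cexa}[thm]{Counterexample}
\newtheorem{rem}[thm]{Remark}

\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\supp{\operatorname{supp}}
\newcommand\wt{\operatorname{wt}}
\newcommand\down{{\downarrow}}
\newcommand\up{{\uparrow}}
\newcommand\sub{\preceq}
\newcommand\defin[1]{\textbf{#1}}

\begin{document}

\title[Piecewise testability of unambiguous languages]
{Piecewise testability is decidable for unambiguous context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

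\begin{abstract}
We give an algorithm that decides whether an unambiguous context-free grammar
generates a piecewise testable language, and builds a finite automaton for the
language when it does. The question is undecidable as soon as a word may have
two parse trees. The main obstacle is that the complement of an unambiguous
language need not be context-free. We treat this complement as the support of an
algebraic series with nonnegative coefficients, and prove that all such supports
satisfy a pumping theorem up to subwords, with an explicit threshold. The
pumping theorem comes from a property of algebraic functions: a minimal
vanishing partial derivative has order at most $D+1$ in each variable, where $D$
is the degree of an equation for the function. We deduce that the subword
closures of these supports are computable, and that their separability by
piecewise testable languages is decidable. This extends the corresponding
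theorems on context-free languages to a class that is not semilinear.
\end{abstract}

\maketitle

\section*{Introduction}

Whether a context-free grammar generates a regular language is undecidable
\cite{BPS61}, while the same question is decidable for deterministic pushdown
automata \cite{Stearns67,Valiant75}. Unambiguous grammars lie between the two,
and for them the question has remained open. Counting words allows one to
compare an unambiguous grammar with a \emph{given} finite automaton
\cite{SS78}, and hence to confirm regularity by trying all automata in turn. The
difficulty is to know when to give up.

In this paper we solve the problem for the \emph{piecewise testable} languages
of Simon \cite{Simon75}. Write $u\sub v$ when $u$ is a subword of $v$, meaning
that $u$ is obtained from $v$ by deleting letters, and put
\[
  \up u=\{v\mid u\sub v\},\qquad
  \down K=\{u\mid u\sub v\text{ for some }v\in K\}.
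\]
A language is piecewise testable when it is a finite Boolean combination of
languages $\up u$. Equivalently, it is defined by a Boolean combination of
existential first-order sentences about the order and the labels of positions.
No bound is placed on the lengths of the words $u$, so there are again
infinitely many candidate automata.

There is a natural line of attack. Czerwi\'nski, Martens, van Rooijen, Zeitoun
and Zetzsche proved that one can decide whether two context-free languages are
\emph{separated} by a piecewise testable language \cite{CMRZZ17}, and $L$ is
piecewise testable exactly when it is separated in this way from its complement.
But the complement of an unambiguous language need not be context-free
\cite{HU66}, so there may be no second grammar to give to their algorithm, and
no parse trees to pump.

What the complement does have is a system of equations. Its characteristic
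series is the difference of two algebraic series, and although the equations
involve subtraction, the coefficients of the difference are nonnegative. We will
see that these two facts are enough to replace the pumping lemma. We run an
automaton with counters over the words of the language, and record the values of
the counters in a commutative generating function $F$. By nonnegativity, the
counters can simultaneously reach given values if and only if the corresponding
partial derivative of $F$ is nonzero. By algebraicity, $F$ has an expansion at
infinity of bounded degree, and it follows that a counter which can exceed this
degree can exceed any bound.

Our main result is Theorem~\ref{thm:main}: \emph{piecewise testability is
decidable for unambiguous context-free grammars.} On the way we show how to
compute $\down(\Sigma^*\setminus L)$ for unambiguous $L$. To our knowledge
neither result was known. We do not settle the regularity problem in full, and
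we prove no complexity bound for the algorithm.

Section~\ref{sec:supports} introduces the class of languages that we work with,
and their generating functions. Section~\ref{sec:derivatives} proves the pumping
theorem, and Section~\ref{sec:deciding} derives the algorithms. Each of these
sections closes with a discussion of earlier work, and
Section~\ref{sec:conclusion} describes what is left open.

\section{Supports of nonnegative algebraic series}
\label{sec:supports}

In this section we place context-free languages and complements of unambiguous
languages in a single class. We then explain how to count the runs of a finite
automaton over the words of a language in this class.

\subsection{Preliminaries on weighted grammars}

A \defin{series} over a finite alphabet $\Sigma$ is a function
$f:\Sigma^*\to\Q$. Its \defin{support} is $\supp f=\{w\mid f(w)\ne0\}$, and we
write $1_K$ for the characteristic series of a language $K$.

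\begin{defi}
A \defin{weighted grammar} consists of a finite set of nonterminals, a start
symbol $S$, rational weights $\wt(A\to a)$ and $\wt(A\to BC)$ for all letters
$a$ and nonterminals $A,B,C$, and a rational constant $c$. It defines functions
$f_A$ on nonempty words by $f_A(a)=\wt(A\to a)$ and
\begin{equation}\label{eq:inside}
  f_A(w)=\sum_{B,C}\ \sum_{\substack{w=uv\\ u,v\ne\varepsilon}}
  \wt(A\to BC)\,f_B(u)\,f_C(v)\qquad(|w|\ge2).
\end{equation}
The series $f$ of the grammar is given by $f(\varepsilon)=c$ and $f(w)=f_S(w)$
for $w\neq\varepsilon$. A series of this form is called \defin{algebraic}.
\end{defi}

Algebraic series are effectively closed under linear combinations. One takes the
disjoint union of the grammars, adds a start symbol whose weights are the
required combination of the weights of the old start symbols, and combines the
constants in the same way.

An ordinary grammar in Chomsky normal form is a weighted grammar with weights in
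$\{0,1\}$, and its series counts parse trees. Since the usual conversion to
Chomsky normal form preserves unambiguity, $1_L$ is effectively algebraic for
every language $L$ given by an unambiguous grammar. This includes the regular
languages.

\subsection{Positive supports}

\begin{defi}
A \defin{positive support} is a language $K=\supp f$, where $f$ is an algebraic
series such that $f(w)\ge0$ for all $w$. As the input of an algorithm, $K$ is
given by a weighted grammar for $f$.
\end{defi}

\noindent
The weights of the grammar may be negative. Nonnegativity of $f$, like
unambiguity, is a promise about the input that the algorithms need not check.

\begin{exa}\label{ex:cfl}
Every context-free language is a positive support, as witnessed by the series
that counts parse trees in Chomsky normal form.
\end{exa}

\begin{exa}\label{ex:complement}
If $L_1\subseteq L_2$ are both unambiguous, then $L_2\setminus L_1$ is a
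positive support, with $f=1_{L_2}-1_{L_1}$. In particular, the complement of an
unambiguous language is a positive support.
\end{exa}

\begin{exa}\label{ex:parabola}
Let $f(a^mb^n)=(n-m^2)^2$, and let $f$ vanish outside $a^*b^*$. This series is
computed by a weighted finite automaton, so it is algebraic. The positive
support $\{a^mb^n\mid n\ne m^2\}$ has a Parikh image that is not semilinear,
since its complement in $\N^2$ is a parabola.
\end{exa}

\subsection{Counting the runs of an automaton}

An \defin{automaton} $M$ has a finite set $Q$ of states, an initial state $q_0$,
a set of accepting states, and a finite set $T$ of transitions. Each transition
$\tau:p\to q$ carries a letter $\bar\tau\in\Sigma$, and parallel transitions
with the same letter are allowed. A run is a path $\rho\in T^*$, and $\bar\rho$
denotes the word that it reads.

\begin{lem}\label{lem:runs}
Let $f$ be an algebraic series and $M$ an automaton. The series over $T$ that
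takes the value $f(\bar\rho)$ on each accepting run $\rho$, and the value $0$
elsewhere, is effectively algebraic.
\end{lem}

\begin{proof}
Take the triples $(p,A,q)$ as nonterminals, with weights
\begin{align*}
  \wt\bigl((p,A,q)\to\tau\bigr)&=\wt(A\to\bar\tau)
     &&\text{for }\tau:p\to q,\\
  \wt\bigl((p,A,q)\to(p,B,p')(p',C,q)\bigr)&=\wt(A\to BC)
     &&\text{for }p'\in Q,
\end{align*}
all other weights being zero. A factorization of the word $\bar\rho$ lifts to
exactly one factorization of the run $\rho$. Hence, by \eqref{eq:inside} and
induction on length, $f_{(p,A,q)}(\rho)$ equals $f_A(\bar\rho)$ if $\rho$ is a
nonempty run from $p$ to $q$, and equals $0$ otherwise. We sum the series
$f_{(q_0,S,q)}$ over the accepting states $q$, and take as constant
$f(\varepsilon)$ if $q_0$ is accepting and $0$ if not.
\end{proof}

\begin{cor}\label{cor:closure}
Let $K$ be a positive support. For every automaton $M$, the set of accepting
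runs of $M$ over words of $K$ is effectively a positive support. For every
regular language $R$, so is $K\cap R$.
\end{cor}

\begin{proof}
The first claim follows directly from Lemma~\ref{lem:runs}. For the second, let
$M$ be a deterministic automaton for $R$, and replace each transition by its
letter in the grammar of the lemma, adding the weights of rules that become
equal. The resulting series is $w\mapsto f(w)1_R(w)$.
\end{proof}

\begin{defi}
A \defin{counting automaton} is an automaton in which each transition $\tau$ is
also labelled by a monomial $\mu(\tau)\in\{z,zx_1,\dots,zx_k\}$ in commuting
variables. The monomial $\mu(\rho)$ of a run is the product of the monomials of
its transitions. The \defin{generating function} of a series $f$ along $M$ is
\[
  F_{f,M}=\sum_{\rho\text{ accepting}}f(\bar\rho)\,\mu(\rho)
  \ \in\ \Q[[z,x_1,\dots,x_k]].
\]
\end{defi}

\noindent
The exponent of $z$ is the length of the run, so every coefficient is a finite
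sum. We think of the exponent of $x_i$ as the final value of the $i$th counter.

\begin{defi}
A \defin{quadratic system of size $r$}, in a tuple $x$ of commuting variables,
is a system of equations
\[
  Y_j=\ell_j(x)+Q_j(Y_1,\dots,Y_r)\qquad(1\le j\le r)
\]
over $\Q$, where $\ell_j$ is a polynomial of degree at most $2$ without constant
term and $Q_j$ is a quadratic form. By induction on degrees, it has a unique
solution in power series without constant terms. We say that the system
\defin{defines} $F$ if $F$ is a constant plus a linear combination of the
components of this solution.
\end{defi}

\begin{prop}\label{prop:gf}
Let $f$ be given by a weighted grammar with $s$ nonterminals, and let $M$ be a
counting automaton with set of states $Q$.
\begin{enumerate}
\item $F_{f,M}$ is defined by a quadratic system of size $s|Q|^2$.
\item If $f$ is nonnegative, then a monomial has a nonzero coefficient in
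$F_{f,M}$ if and only if it is the monomial of an accepting run over a word of
$\supp f$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_{pAq}$ be the sum of $f_A(\bar\rho)\mu(\rho)$ over the nonempty runs
$\rho$ from $p$ to $q$. Substituting $\mu(\tau)$ for $\tau$ in the grammar of
Lemma~\ref{lem:runs} gives
\[
  Y_{pAq}=\sum_{\tau:p\to q}\wt(A\to\bar\tau)\,\mu(\tau)
  +\sum_{B,C,p'}\wt(A\to BC)\,Y_{pBp'}\,Y_{p'Cq},
\]
and $F_{f,M}$ is a constant plus the sum of the $Y_{q_0Sq}$ over accepting $q$.
This proves (1). Claim (2) holds because a sum of nonnegative terms vanishes
only if all its terms do.
\end{proof}

\subsection{Related work}

Algebraic series, and the algebraicity of the generating function of an
unambiguous language, go back to Chomsky and Sch\"utzenberger \cite{CS63}; see
\cite{SS78,KS86} for the general theory. Lemma~\ref{lem:runs} is a weighted
version of the triple construction of Bar-Hillel, Perles and Shamir
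\cite{BPS61}. We use it in the form described by Melli\`es and Zeilberger
\cite[\S3.1]{MZ25}, where the product is a pullback and generates runs rather
than words. In this form the counters can be read off the terminals.

\section{Vanishing derivatives of algebraic functions}
\label{sec:derivatives}

We now study the monomials that can occur in a commutative algebraic series. We
first bound the degree of an equation for the series, then show that this degree
controls the downward closure of the set of exponents, and finally translate the
result back into words.

For $F\in\CC[[x_1,\dots,x_k]]$, let $\supp F\subseteq\N^k$ be the set of
exponents with nonzero coefficient. We order $\N^k$ componentwise, and write
$\partial^\beta=\partial_1^{\beta_1}\cdots\partial_k^{\beta_k}$, where
$\partial_i=\partial/\partial x_i$. Differentiating term by term shows that
\begin{equation}\label{eq:derivative}
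  \partial^\beta F\ne0\iff n\ge\beta\text{ for some }n\in\supp F.
\end{equation}
In \S\ref{sub:degree} and \S\ref{sub:infinity}, the length variable $z$ is
treated as one of the $x_i$.

\subsection{A degree bound}
\label{sub:degree}

We use two standard facts about complex affine varieties \cite{Heintz83}. The
first is B\'ezout's inequality: every irreducible component of the zero set of
$r$ polynomials of degree at most $2$ has degree at most $2^r$. The second is
that the closure of the image of an irreducible variety $V$ under an affine map
has degree at most $\deg V$.

\begin{lem}\label{lem:degree}
Let $F$ be defined by a quadratic system of size $r$. Then $P(x,F)=0$ for some
irreducible $P\in\CC[x,y]$ of total degree at most $2^r$. If $F\ne0$, then $F$
has a nonzero coefficient in total degree at most $2^r$.
\end{lem}

\begin{proof}
Let $Z\subseteq\CC^{k+r}$ be the zero set of the system. Let $\mathfrak p$ be
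the kernel of the homomorphism $\CC[x,Y]\to\CC[[x]]$ that substitutes the
solution for $Y$. This ideal is prime, and its zero set $V$ is an irreducible
subvariety of $Z$. It contains the origin because the solution has no constant
terms, and it has dimension at least $k$ because $\mathfrak p\cap\CC[x]=0$.

The linear parts of the $r$ equations are independent, so every component of $Z$
through the origin has dimension at most $k$. Hence $V$ is a component of $Z$,
of dimension $k$ and of degree at most $2^r$.

Write $F=\lambda(Y)$ with $\lambda$ affine, and map $V$ into $\CC^{k+1}$ by
$(x,Y)\mapsto(x,\lambda(Y))$. The closure of the image is irreducible, and it
has dimension $k$ since it still projects densely onto the $x$-coordinates. It
is therefore a hypersurface, with an irreducible equation $P$ of degree at most
$2^r$. The polynomial $P(x,\lambda(Y))$ vanishes on $V$, so it belongs to
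$\mathfrak p$, which says that $P(x,F)=0$.

Suppose that $F\ne0$. Then the irreducible polynomial $P$ is not divisible by
$y$, so $P(x,0)\ne0$. Moreover $P(x,0)=P(x,0)-P(x,F)$ is a multiple of $F$ in
$\CC[[x]]$. The least degree of a term of $F$ is thus at most
$\deg P(x,0)\le2^r$.
\end{proof}

\begin{cor}\label{cor:empty}
Given a positive support $K$ and a regular language $R$, one can decide whether
$K\cap R$ is empty.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:closure}, we can compute a weighted grammar, say with $s$
nonterminals, for a nonnegative series $f$ with support $K\cap R$. Let $M$ have
a single state, which is initial and accepting, and a loop labelled $z$ for each
letter. By Proposition~\ref{prop:gf} and Lemma~\ref{lem:degree}, if $K\cap R$ is
nonempty then it contains a word of length at most $2^s$. We evaluate $f$ on all
these words using \eqref{eq:inside}.
\end{proof}

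\subsection{Expansion at infinity}
\label{sub:infinity}

A derivative of an algebraic function is algebraic, but the degree of its
equation generally grows with the order of differentiation. We need a bound that
does not grow. The next lemma obtains one from the rate of growth in a single
variable, which differentiation in the other variables cannot increase.

\begin{lem}\label{lem:infinity}
Let $F\in\CC[[x_1,\dots,x_k]]$ satisfy $P(x,F)=0$, where $P\in\CC[x,y]$ is
nonzero and has degree at most $D$ in $x_1$. Let
$H=\partial_2^{\beta_2}\cdots\partial_k^{\beta_k}F$, with arbitrary
$\beta_2,\dots,\beta_k\in\N$. If $\partial_1^mH=0$ for some $m$, then
$\partial_1^{D+1}H=0$.
\end{lem}

\begin{proof}
Let $E=\CC(x)(F)$, a finite extension of $\CC(x)$ inside the fraction field of
$\CC[[x]]$. Differentiating the minimal polynomial of $F$ shows that $E$ is
stable under each $\partial_i$.

Let $\Omega$ be an algebraic closure of $\CC(x_2,\dots,x_k)$, and let
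\[
  \mathcal P=\bigcup_{e\ge1}\Omega\bigl((x_1^{-1/e})\bigr)
\]
be the field of Puiseux series in descending powers of $x_1$. It contains
$\CC(x)$, and it is algebraically closed by Puiseux's theorem. So there is an
embedding $\iota:E\to\mathcal P$ that fixes $\CC(x)$.

For $i\ge2$, the derivation $\partial_i$ extends uniquely to $\Omega$, and we
let it act on $\mathcal P$ coefficient by coefficient. We let $\partial_1$ act
on $\mathcal P$ term by term, sending $\omega x_1^\alpha$ to
$\alpha\omega x_1^{\alpha-1}$. These are derivations of $\mathcal P$ that
restrict to the usual ones on $\CC(x)$. Thus $\partial_i\circ\iota$ and
$\iota\circ\partial_i$ are two derivations from $E$ to $\mathcal P$ that agree
on $\CC(x)$. As $E$ is separable and algebraic over $\CC(x)$, they are equal. In
other words, $\iota$ commutes with every $\partial_i$.

For $\varphi\in\mathcal P$, let $\deg\varphi$ be the largest exponent of $x_1$
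in $\varphi$, with $\deg0=-\infty$. We claim that $\delta=\deg\iota F$ is at
most $D$. Write $P=\sum_{j\le n}p_j(x)y^j$ with $p_n\ne0$. If $\delta>D$, then
for every $j<n$ we have
\[
  \deg\bigl(p_j\,(\iota F)^j\bigr)\le D+(n-1)\delta<n\delta
  \le\deg\bigl(p_n\,(\iota F)^n\bigr),
\]
which contradicts $P(x,\iota F)=0$.

The derivations $\partial_2,\dots,\partial_k$ act only on coefficients, so
$\deg\iota H\le D$ as well. Now suppose that $\partial_1^mH=0$. Every exponent
$\alpha$ that occurs in $\iota H$ then satisfies
$\alpha(\alpha-1)\cdots(\alpha-m+1)=0$, and is therefore a natural number. So
$\iota H$ is a polynomial in $x_1$ of degree at most $D$. It follows that
$\iota(\partial_1^{D+1}H)=0$, and we conclude by injectivity of $\iota$.
\end{proof}

\begin{prop}\label{prop:box}
Let $F\in\CC[[x_1,\dots,x_k]]$ satisfy a nonzero polynomial equation of total
degree at most $D$, and let $J\subseteq\{1,\dots,k\}$. Suppose that some
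$n\in\supp F$ has $n_i>D$ for all $i\in J$. Then for every $m$, some
$n'\in\supp F$ has $n'_i\ge m$ for all $i\in J$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:infinity} with $x_i$ in the role of $x_1$, if
$\partial^\beta F\ne0$ and $\beta_i>D$, then $\partial^\beta F$ stays nonzero
when $\beta_i$ is replaced by any larger number. By \eqref{eq:derivative} we may
start from $\beta=n$. We raise the coordinates in $J$ one after another until
all of them are at least $m$, and apply \eqref{eq:derivative} again.
\end{proof}

\subsection{A pumping theorem up to subwords}

\begin{defi}
A \defin{pattern} is a sequence of words $\Pi=(u_0,w_1,u_1,\dots,w_k,u_k)$, with
$k\ge0$ and all $w_i$ nonempty. We write
\[
  \Pi(m)=u_0w_1^mu_1\cdots w_k^mu_k
\]
and call the length of $\Pi(1)$ the \defin{size} of the pattern.
\end{defi}

\begin{thm}\label{thm:pumping}
Let $K$ be a positive support, given by a weighted grammar with $s$
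nonterminals, and let $\Pi$ be a pattern of size $t$. Put
$m_0=2^{s(t+1)^2}+2$. If $\Pi(m_0)\in\down K$, then $\Pi(m)\in\down K$ for
all~$m$.
\end{thm}

\begin{proof}
Write $\Pi(1)=a_1\cdots a_t$, and let $w_i$ occupy the positions from $b_i$ to
$e_i$. We define a counting automaton $M$ with states $0,\dots,t$, initial state
$0$ and accepting state $t$. It has three kinds of transitions:
\begin{itemize}
\item a \emph{forward} transition $j-1\to j$, with letter $a_j$ and monomial
$z$, for $1\le j\le t$;
\item a \emph{return} transition $e_i\to b_i$, with letter $a_{b_i}$ and
monomial $zx_i$, for $1\le i\le k$;
\item a \emph{skip} transition $j\to j$ with monomial $z$, for every state and
every letter.
\end{itemize}
The $i$th return transition, followed by the forward transitions from $b_i$ to
$e_i$, forms a cycle that reads $w_i$. The intervals $[b_i,e_i]$ are disjoint,
so a run that has left one of them cannot come back to it. An accepting run
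without skips therefore reads a word
\begin{equation}\label{eq:word}
  u_0w_1^{1+n_1}u_1\cdots w_k^{1+n_k}u_k,
\end{equation}
where $n_i$ is the final value of the $i$th counter, and all vectors $n\in\N^k$
occur. Allowing skips, a word $v$ has an accepting run with counter values $n$
if and only if \eqref{eq:word} is a subword of $v$.

Let $f$ be the given nonnegative series with support $K$, and put $F=F_{f,M}$
and $D=2^{s(t+1)^2}$. By Proposition~\ref{prop:gf}(2), the word \eqref{eq:word}
belongs to $\down K$ if and only if $F$ contains a monomial
$z^lx_1^{n_1}\cdots x_k^{n_k}$ for some $l$. By Proposition~\ref{prop:gf}(1) and
Lemma~\ref{lem:degree}, $F$ satisfies an equation of total degree at most $D$.
The hypothesis gives a monomial of $F$ with $n_1=\dots=n_k=D+1$. Applying
Proposition~\ref{prop:box} to the counter variables, we obtain for every $m$ a
monomial with all $n_i\ge m$. The corresponding word \eqref{eq:word} lies in
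$\down K$ and has $\Pi(m)$ as a subword.
\end{proof}

\begin{rem}
The threshold must be at least exponential in $s$. The singleton
$\{a^{2^{s-1}}\}$ has a grammar with $s$ nonterminals, and its downward closure
contains $a^m$ exactly when $m\le2^{s-1}$.
\end{rem}

\subsection{Related work}

The material of \S\ref{sub:degree} is known, and is included for completeness.
Corollary~\ref{cor:empty} is the classical counting argument for comparing an
unambiguous language with a regular one \cite{SS78}. Its complexity was studied
by Clemente \cite{Clemente20} and by Balaji, Clemente, Nosan, Shirmohammadi and
Worrell \cite{BCNSW23}, who use singly exponential bounds of the kind given in
Lemma~\ref{lem:degree}. These methods decide whether $\Pi(m)\in\down K$ for one
value of $m$. Theorem~\ref{thm:pumping} deals with all values at once, and so
solves for positive supports the kind of question known as the \emph{diagonal}
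or \emph{simultaneous unboundedness} problem \cite{Zetzsche15,CMRZZ17}.

\section{Deciding piecewise testability}
\label{sec:deciding}

With the pumping theorem in hand, the remaining arguments are order-theoretic.
We compute downward closures in \S\ref{sub:closures}, iterate that computation
to decide separability in \S\ref{sub:separation}, and return to unambiguous
grammars in \S\ref{sub:main}.

We rely on two classical results. By Higman's lemma \cite{Higman52}, every
upward closed language is a finite union of languages $\up u$. Consequently
every downward closed language is piecewise testable, and every descending
sequence of downward closed languages is eventually constant. For the second
result, associate to a pattern $\Pi$ the regular language
\[
  \down\Pi=\down\{\Pi(m)\mid m\in\N\}
  =\down\{u_0\}\;B_1^*\;\down\{u_1\}\cdots B_k^*\;\down\{u_k\},
\]
where $B_i$ is the set of letters of $w_i$. Every downward closed language is a
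finite union of languages of the form $\down\Pi$ \cite{Jullien69,ACBJ04}.

\subsection{Computing downward closures}
\label{sub:closures}

\begin{thm}\label{thm:closure}
Given a positive support $K$, one can compute a finite automaton for $\down K$.
In particular, one can compute $\down(\Sigma^*\setminus L)$ from an unambiguous
grammar for $L$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:pumping}, we have $\down\Pi\subseteq\down K$ if and only if
$K$ meets the regular language $\up\Pi(m_0)$, and this is decidable by
Corollary~\ref{cor:empty}. There are finitely many patterns of each size. So for
$t=0,1,2,\dots$ we can compute
\[
  U_t=\bigcup\{\down\Pi\mid\Pi\text{ has size at most }t
  \text{ and }\down\Pi\subseteq\down K\}.
\]
We stop as soon as $K\cap(\Sigma^*\setminus U_t)$ is empty, which is again
decidable by Corollary~\ref{cor:empty}. At that point $U_t$ is downward closed
and $K\subseteq U_t\subseteq\down K$, so $U_t=\down K$. The procedure stops
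because $\down K$ is a finite union of languages $\down\Pi$. The last statement
follows from Example~\ref{ex:complement}.
\end{proof}

\subsection{Separation}
\label{sub:separation}

\begin{thm}\label{thm:separation}
Given two positive supports $K_1,K_2\subseteq\Sigma^*$, one can decide whether
some piecewise testable language $W$ satisfies $K_1\subseteq W$ and
$W\cap K_2=\emptyset$. If so, one can compute a finite automaton for such a $W$.
\end{thm}

\begin{proof}
Define downward closed languages by
\[
  X_0=\Sigma^*,\qquad X_{i+1}=\down(K_1\cap X_i)\cap\down(K_2\cap X_i).
\]
They are effectively regular by Corollary~\ref{cor:closure} and
Theorem~\ref{thm:closure}. Since $X_i$ is downward closed, we have
$X_{i+1}\subseteq X_i$. By Higman's lemma we reach an index $n$ with
$X_{n+1}=X_n$, and we can recognize it by comparing automata. We claim that a
separator exists if and only if $X_n$ is empty.

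Suppose that $X_n=\emptyset$, and consider the piecewise testable language
\[
  W=\bigcup_{i<n}\bigl(X_i\setminus\down(K_2\cap X_i)\bigr).
\]
It is disjoint from $K_2$, because a word of $K_2$ that lies in $X_i$ also lies
in $\down(K_2\cap X_i)$. Given $w\in K_1$, take the index $i<n$ such that
$w\in X_i\setminus X_{i+1}$. As $w$ belongs to $\down(K_1\cap X_i)$ and not to
$X_{i+1}$, it does not belong to $\down(K_2\cap X_i)$. Hence $w\in W$.

Suppose instead that $X_n\ne\emptyset$. Since $X_{n+1}=X_n$, each word of $X_n$
is a subword of a word of $K_1\cap X_n$, and also of a word of $K_2\cap X_n$. We
can therefore build an infinite chain $v_1\sub v_2\sub\cdots$ whose odd terms
lie in $K_1$ and whose even terms lie in $K_2$. Membership in $\up u$ changes at
most once along such a chain, so membership in a piecewise testable language is
eventually constant along it. No such language can separate $K_1$ from $K_2$.
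\end{proof}

\subsection{The theorem for unambiguous grammars}
\label{sub:main}

\begin{thm}\label{thm:main}
Given an unambiguous context-free grammar, one can decide whether its language
is piecewise testable. If it is, one can compute a finite automaton for it.
\end{thm}

\begin{proof}
The language $L$ of the grammar and its complement are effectively positive
supports, by Examples~\ref{ex:cfl} and~\ref{ex:complement}. The only language
that separates them is $L$ itself, so Theorem~\ref{thm:separation} gives the
result.
\end{proof}

\begin{exa}
Let $\Sigma=\{a,b\}$. For $L=\{a^nb^n\mid n\ge0\}$, the algorithm finds
$X_1=X_2=a^*b^*$ and answers no. For any unambiguous grammar generating
$L=\up ba$, it finds $X_1=a^*b^*$ and $X_2=\emptyset$, and returns
$W=\Sigma^*\setminus a^*b^*$.
\end{exa}

The following classical reduction shows that the hypothesis cannot be relaxed to
bounded ambiguity.

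\begin{cexa}
Let $g,h:I^*\to\Gamma^*$ be nonerasing morphisms. Put
$L_g=\{u^R\#g(u)\mid u\in I^+\}$, where $u^R$ is the reversal of $u$, and define
$L_h$ likewise. These languages and their complements are deterministic. Hence
the union $L$ of the two complements has a grammar with at most two parse trees
per word. If $g$ and $h$ agree on no nonempty word, then $L$ contains every word
and is piecewise testable. If $g(u)=h(u)$ with $u\ne\varepsilon$, then the
complement of $L$ meets $(u^R)^+\#\Gamma^*$ in
$\{(u^R)^n\#g(u)^n\mid n\ge1\}$, so $L$ is not even regular. Piecewise
testability is therefore undecidable for such grammars, by the undecidability of
Post's correspondence problem.
\end{cexa}

We record three consequences of the method. The first concerns succinctness. For
arbitrary context-free grammars, there is no computable bound on the size of an
equivalent finite automaton, even when the language is cofinite and hence
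piecewise testable \cite{MF71}.

\begin{cor}
There is a computable function $\theta$ such that every piecewise testable
language with an unambiguous grammar of size $s$ is recognized by a
deterministic automaton with at most $\theta(s)$ states.
\end{cor}

\begin{proof}
Up to renaming, there are finitely many grammars of size $s$. For each one, run
the algorithm of Theorem~\ref{thm:main} in parallel with a search for a word
having two parse trees, and stop when either process returns. The first returns
if the grammar is unambiguous, and the second if it is not. Determinize the
automata produced, and let $\theta(s)$ bound their numbers of states.
\end{proof}

The second concerns inclusion. Whether $L_1\subseteq L_2$ is undecidable even
for deterministic languages, but one can decide whether the inclusion has a
piecewise testable interpolant.

\begin{cor}
Given a context-free grammar for $L_1$ and an unambiguous grammar for $L_2$, one
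can decide whether $L_1\subseteq W\subseteq L_2$ for some piecewise testable
$W$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:separation} to $L_1$ and $\Sigma^*\setminus L_2$.
\end{proof}

For the third, we allow the subword tests to inspect the run of a complete
deterministic automaton $M$. Let $\rho_M(w)\in T^*$ be the run of $M$ over $w$,
and let $R_q$ be the set of words whose run ends in the state $q$. Say that $L$
is \defin{piecewise testable along $M$} if for each state $q$ there is a
piecewise testable $W_q\subseteq T^*$ such that
$L\cap R_q=\rho_M^{-1}(W_q)\cap R_q$. For instance, $M$ may record positions
modulo a given integer, or remember a given number of preceding letters.

\begin{cor}\label{cor:along}
Given an unambiguous grammar for $L$ and a complete deterministic automaton $M$,
one can decide whether $L$ is piecewise testable along $M$.
\end{cor}

\begin{proof}
For each state $q$, the languages $\rho_M(R_q\cap L)$ and
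$\rho_M(R_q\setminus L)$ are effectively positive supports, by
Corollary~\ref{cor:closure} with $q$ as the only accepting state. A suitable
$W_q$ is exactly a piecewise testable language that separates them.
\end{proof}

\subsection{Related work}

Piecewise testability is decidable for regular languages by Simon's theorem
\cite{Simon75}, and hence for deterministic context-free languages through the
effective regularity tests of Stearns and Valiant \cite{Stearns67,Valiant75}.
Theorem~\ref{thm:main} extends this to unambiguous languages without passing
through a regularity test.

Downward closures were known to be computable for context-free languages
\cite{vanLeeuwen78,Courcelle91}, Petri net languages \cite{HMW10}, indexed
languages \cite{Zetzsche15} and higher-order languages \cite{HKO16,CPSW16}. Each
of these results starts from a device that generates or accepts the language,
and an unambiguous grammar does not supply such a device for its complement.

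The work closest to ours is that of Zetzsche \cite{Zetzsche15} and of
Czerwi\'nski et al.~\cite{CMRZZ17}. For classes effectively closed under
rational transductions, they show that computing downward closures and deciding
piecewise testable separability both reduce to simultaneous unboundedness. The
reductions in this section are theirs in substance, and our contribution is the
solution of the unboundedness problem for positive supports. In particular, the
enumeration in the proof of Theorem~\ref{thm:closure} follows \cite{Zetzsche15}.
Both papers observe that effective semilinearity is a sufficient condition, but
Example~\ref{ex:parabola} shows that it fails here.

The characterization of separability by infinite alternating chains is due to
Czerwi\'nski, Martens and Masopust \cite{CMM13}, and the construction of a
separator by repeatedly taking closures appears in the work of Holub, Masopust
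and Thomazo \cite{HMT19}. Refining the subword order by an automaton, as in
Corollary~\ref{cor:along}, is an idea of Zetzsche \cite{Zetzsche18}.

\section{Conclusion}
\label{sec:conclusion}

The complement of an unambiguous language may have no grammar, but its equations
are enough to compute its subwords, and this in turn decides piecewise
testability. Three questions remain.

The first is complexity. The pumping threshold is explicit, but our algorithms
terminate by Higman's lemma, and we do not know whether the problem is
elementary. The second is regularity. A language is regular if and only if it is
piecewise testable along some automaton, and Corollary~\ref{cor:along} handles
each automaton separately without bounding the size of one that works. The third
is whether nonnegativity can be removed. It entered only to prevent cancellation
in Proposition~\ref{prop:gf}(2). An algorithm computing $\down\supp f$ for all
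algebraic series $f$ would in particular decide whether $f=0$, and would thereby
solve the equivalence problem for unambiguous grammars, which is also open.

\end{document}
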